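\documentclass[12pt]{article}
\title{Mosaics, Shields, and Monodromy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem*{wakelemma}{The Wake Lemma}
\newtheorem*{exlemma}{The Exchange Lemma}

\begin{document}
\maketitle

\begin{abstract}
We extend Purbhoo's migration to $K$-theoretic mosaics, which have a fourth
tile, and to arbitrary increasing tableaux. The extended operation is given
by a local rule, is invertible, and preserves $K$-theoretic jeu de taquin
classes up to a half-turn. It yields bijective proofs of commutativity and
associativity for $K$-theoretic puzzles. We also answer Purbhoo's question
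about the groupoid generated by migration in ordinary mosaics: it is the
groupoid of tableau switching. Three flocks have no monodromy, but four
flocks can. In $K$-theory, three flocks can already have monodromy.
\end{abstract}

\section{Introduction}

The Grothendieck ring of the Grassmannian $Gr(d,n)$ has a basis of Schubert
structure sheaves $\cO_\lambda$, indexed by the partitions inside a
$d\times(n-d)$ rectangle. If $\gamma^\vee$ denotes the complement of
$\gamma$, the product has the form
$$[\cO_\alpha][\cO_\beta]=\sum_\gamma
(-1)^{d(n-d)-|\alpha|-|\beta|-|\gamma|}\,k_{\alpha\beta\gamma}\,
[\cO_{\gamma^\vee}]\,,$$
where the $k_{\alpha\beta\gamma}$ are non-negative integers \cite{Bu}. When
the exponent is zero they are the Littlewood-Richardson numbers. Two rules
for $k_{\alpha\beta\gamma}$ will concern us. One counts the puzzles of
Knutson, Tao and Woodward \cite{KTW}, with an extra piece due to Buch
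\cite{Va}. The other, due to Thomas and Yong \cite{TY} and extended by Buch
and Samuel \cite{BS}, counts increasing tableaux in a class for
$K$-theoretic jeu de taquin.

In cohomology, Purbhoo \cite{Pu} redrew puzzles as {\em mosaics}. These are
tilings of a hexagon in which three Young diagrams of thin rhombi occupy
three corners, called {\em nests}. A Littlewood-Richardson tableau written
on the rhombi is a {\em flock}, and {\em migration} carries it across the
mosaic to another nest. The main theorems of \cite{Pu} say that migration
sends flocks to flocks and is invertible. That paper ends by asking what
groupoid the migrations generate, and whether it has monodromy.

We do two things.
\begin{enumerate}
\item[(i)] We extend migration, and both main theorems of \cite{Pu}, to
$K$-theory. The tableau that migrates may be any increasing tableau
(Theorems~\ref{thm:class} and~\ref{thm:inverse}).
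\item[(ii)] We determine the groupoid for ordinary mosaics
(Theorem~\ref{thm:groupoid}). We then find the least number of flocks that
can have monodromy: it is four, whereas with the $K$-theoretic tile there
is monodromy with three (Theorem~\ref{thm:monodromy}).
\end{enumerate}

The closest earlier work is the following. Tao's bijection between puzzles
and tableaux (see \cite{Va}) was extended to $K$-theory by Pechenik and Yong
\cite{PY2,PY1}, using genomic tableaux. Our Proposition~\ref{prop:tao} is a
variant of theirs, so the existence of a bijection between the two rules is
not new. What is new in (i) is the operation on mosaics. The relation of
ordinary migration to jeu de taquin is stated without proof in
\cite[Section 5]{Pu}, and is pursued by Azenhas, Conflitti and Mamede
\cite{ACM}; we prove what we need of it. The tableau counterpart of our
statement about three ordinary flocks is known in several forms
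\cite{HK,TY3,ACM}. The groups that arise from switching have been studied in
\cite{Sp,Le,GL,LR}, and we use a theorem of Liao and Rybnikov \cite{LR} to
identify one of them.

\subsection{Preliminary examples}

Buch's piece appears in a mosaic as a {\em shield}, an equilateral hexagon
whose angles are alternately $90^\circ$ and $150^\circ$. A shield has the
area of one rhombus, one square and two triangles, so it can store a
rhombus. For $d=2$ and $n=4$ there is one mosaic with a single rhombus in
each nest, and it contains one shield. When one of the three rhombi
migrates, it breaks up the shield, and two rhombi arrive at the other end.
On tableaux this is the $K$-theoretic slide
$$\begin{matrix}\bullet&0\\0&\end{matrix}\quad\longmapsto\quad
\begin{matrix}0&\bullet\\ \bullet&\end{matrix}\ .$$

Now take the same hexagon with no shield, and with four labelled rhombi in
one nest. The order in which they were stacked is one of the two standard
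tableaux of shape $(2,2)$. We shall see that the rhombi can be sent on a
round trip that restores their order but changes the tableau. This is the
smallest instance of monodromy.

\subsection{Outline}

Section~\ref{sec:background} sets up puzzles, tableaux, flocks and mosaics.
In Section~\ref{sec:operations} we define migration, state the main
theorems, and deduce the bijections. The proofs occupy
Section~\ref{sec:proofs}. Section~\ref{sec:further} describes the link with
real Schubert calculus and lists what remains open. Unlike \cite{Pu}, we
draw diagrams in the English convention.

\section{Background and definitions}
\label{sec:background}

\subsection{Puzzles}

Fix $0<d<n$ and put $e=n-d$. Draw
$\Delta=\{(m,l)\in\ZZ^2 : 0\le l\le m\le n\}$ as an equilateral triangle
whose sides $A=\{m=n\}$, $B=\{l=m\}$ and $C=\{l=0\}$ are in clockwise order.
The $A$-, $B$- and $C$-{\bf edges} run from $(m,l)$ to $(m,l+1)$,
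$(m+1,l+1)$ and $(m+1,l)$ respectively. The {\bf tail} of an edge is its
starting point. {\bf Line} $m$ consists of the vertices with first
coordinate $m$. The unit triangles with vertices
$(m,l),(m+1,l),(m+1,l+1)$ are {\bf upright}, and the others are
{\bf inverted}.

A {\bf $K$-puzzle} is a labelling of the edges by $0,1,2$ such that:
\begin{enumerate}
\item[(i)] each side of $\Delta$ carries $d$ ones and $e$ zeroes;
\item[(ii)] the labels on the $A$-, $B$- and $C$-edge of a unit triangle are
$(0,0,0)$, $(1,1,1)$, a cyclic rotation of $(0,1,2)$, or $(2,2,2)$;
\item[(iii)] no inverted triangle is labelled $(2,2,2)$.
\end{enumerate}
Erasing the edges labelled $2$ gives the usual pieces, up to the naming of
$0$ and $1$. Read a side clockwise and count the zeroes that precede each
one. These $d$ numbers are the parts of a partition. The partitions
$(\alpha,\beta,\gamma)$ obtained from $A,B,C$ are the {\bf boundary data},
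and $k_{\alpha\beta\gamma}$ counts the $K$-puzzles with these data
\cite{Va}.

The definition is invariant under rotation by $120^\circ$. It is also
invariant under the {\bf reflection} $(m,l)\mapsto(m,m-l)$, provided we
interchange $0$ with $1$, and $d$ with $e$.

The {\bf heights} of a $K$-puzzle are the functions $j,s:\Delta\to\ZZ$ that
vanish at $(0,0)$ and have the following increments:
$$\begin{array}{c|ccc}
(j,s)&\text{label }0&\text{label }1&\text{label }2\\ \hline
A\text{-edge}&(0,0)&(0,1)&(-1,0)\\
B\text{-edge}&(0,0)&(1,1)&(0,1)\\
C\text{-edge}&(0,0)&(1,0)&(1,1)
\end{array}$$
The six triples in (ii) are exactly those for which the $B$-increment is the
sum of the other two. So the heights exist, and any pair of functions with
these increments gives a labelling that satisfies (ii). We also use the
functions
$$r=l-s\,,\qquad t=j-s\,,\qquad c=j-l=t-r\,.$$
An $A$-edge along which $j$ decreases is called a {\bf drop}.

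\subsection{Young tableaux}

All shapes lie in the $d\times e$ rectangle. The box $(a,b)$ is in row $a$
and column $b$, and lies on {\bf diagonal} $e+a-b$. An {\bf increasing
tableau} is a filling of a skew shape by integers, strictly increasing along
rows and down columns. We write $T^\dagger$ for the result of turning $T$
through $180^\circ$ in the rectangle and negating its entries.

We recall the {\bf slides} of Thomas and Yong \cite{TY}. Let $V$ be an
increasing tableau of shape $\nu/\beta$, and put bullets in a nonempty set
$S$ of corners of $\beta$. For each integer $c$ in increasing order, perform
{\bf step} $c$: in every connected set of two or more boxes that is a
component of the bullets and $c$'s, interchange the bullets with the $c$'s.
Finally delete the bullets. Just before step $c$, the filling is increasing
if a bullet is read as $c-\frac12$. The components are therefore ribbons in
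which the two symbols alternate. The inverse of a slide is a {\bf reverse
slide}, that is, a slide conjugated by $\dagger$. We write $T\equiv T'$ if
$T$ and $T'$ are related by slides and reverse slides.

Suppose $T$ has shape $\beta/\beta_0$. Slide $V$ into the boxes holding the
largest entry of $T$, and write that entry in the vacated boxes. Continue
with the remaining entries of $T$ in decreasing order. This is
{\bf infusion}. It produces a pair $(V',T^\circ)$, and $T^\circ$ is obtained
from $T$ by reverse slides \cite[Section 3]{TY}. If $T$ is standard and no
bullet ever splits in two, infusion is ordinary {\bf switching} \cite{BSS}.

Two standard tableaux are {\bf dual equivalent} if every sequence of
ordinary slides and reverse slides gives them the same shape. We need three
facts \cite{Ha,BSS}.
\begin{enumerate}
\item[(D1)] Standard tableaux of the same straight shape are dual
equivalent. The relation is preserved by slides and by $\dagger$.
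\item[(D2)] A dual equivalence class contains exactly one tableau with each
rectification of the appropriate shape.
\item[(D3)] Switching dual equivalent tableaux with the same semistandard
tableau $V$ gives the same $V'$, and dual equivalent results. In particular,
switching is defined on dual equivalence classes.
\end{enumerate}

\subsection{Flocks}

The {\bf index} of the box in row $t$ and column $r$ is $t-r$. For a
partition $\kappa$ and an integer $c$, define $\kappa\cdot c$ as follows. If
a box of index $c$ can be added to $\kappa$, add it. If $\kappa$ has a
removable corner of index $c$, leave $\kappa$ unchanged. Otherwise
$\kappa\cdot c$ is undefined. It is convenient to encode $\kappa$ by the
function
$$\tau_\kappa(c)=\#\{a\ge1 : a-\kappa_a\le c\}\,,$$
whose increments are $0$ or $1$. Then
\begin{equation}\label{eq:act}
\begin{gathered}
\kappa\cdot c\text{ is defined if and only if }
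\tau_\kappa(c+1)-\tau_\kappa(c-1)=1,\\
\text{and its effect is to reset }\tau_\kappa(c)
\text{ to }\tau_\kappa(c+1).
\end{gathered}
\end{equation}

The {\bf word} of an increasing tableau lists diagonals $1,2,\dots,n-1$ in
turn. Entries on one diagonal differ by at least $2$, so their actions
commute. The tableau is a {\bf right-handed $K$-flock} of {\bf content}
$\alpha$ if its word, acting on $\varnothing$, is defined and gives
$\alpha$. (This is a way of saying that its Hecke permutation is a
Grassmannian permutation associated with $\alpha$; compare
\cite[Section 6]{BS}.) A {\bf left-handed $K$-flock} of content $\alpha$ is
the transpose of a right-handed one of content $\alpha^t$.

Let $V^*$ be the transpose of $V^\dagger$. Its word is that of $V$ with the
letters negated. Hence $\dagger$ preserves content and reverses handedness.

\subsection{Mosaics}

Let $u,v,x,y,x',y'$ be the unit vectors at angles
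$45^\circ$, $75^\circ$, $105^\circ$, $135^\circ$, $165^\circ$, $195^\circ$,
so that $x=x'+u$ and $y=y'+v$. Redraw a $K$-puzzle by placing each vertex at
$$(m-j)\,x'+j\,y'+r\,u+s\,v\,,$$
and erase the edges labelled $2$. The pieces become unit triangles, unit
squares and {\bf shields}, with one shield for each triangle $(2,2,2)$. We
complete the picture to a convex hexagon by packing $30^\circ$ rhombi into
three {\bf nests} $A,B,C$, in the shapes $\alpha,\beta,\gamma$. The result
is a {\bf $K$-mosaic}, which we identify with its $K$-puzzle. A $K$-mosaic
without shields is a mosaic in the sense of \cite{Pu}, and we call it
{\bf ordinary}.

The vectors $x',y',u,v$ are linearly independent over $\ZZ$. So the heights
of a vertex can be read from its position in the mosaic.

An increasing tableau written on rhombi of a nest is {\bf accessible} if
removing those rhombi leaves a straight shape.

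\subsection{Canonical constructions}

Let $M$ be a $K$-mosaic with boundary data $(\alpha,\beta,\gamma)$. For each
drop, with tail $(m,l)$ and $a=j(m,l)$, write $a-l-1$ in the box in row $a$
on diagonal $m$. Call the resulting filling $V(M)$. The next two statements
are proved in Section~\ref{sec:proofs}.

\begin{proposition}\label{prop:tao}
The map $M\mapsto V(M)$ is a bijection from $K$-mosaics with boundary data
$(\alpha,\beta,\gamma)$ to right-handed $K$-flocks of shape
$\gamma^\vee/\beta$ and content $\alpha$. Shields correspond to the letters
of the word that add no box.
\end{proposition}

\begin{lemma}\label{lem:slide}
Slides and reverse slides send $K$-flocks to $K$-flocks of the same content
and handedness.
\end{lemma}

Lemma~\ref{lem:slide} also follows from \cite[Corollary 6.5]{BS}, but we
shall need a local refinement of it.

\begin{corollary}\label{cor:unique}
If one nest of a $K$-mosaic is empty, the other two are complementary, and
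they determine the mosaic. For each $\alpha$ and each handedness there is
exactly one straight $K$-flock of content $\alpha$, and it has shape
$\alpha$.
\end{corollary}

\begin{proof}
The only $K$-flock of empty content is the empty tableau. This proves the
first statement for nest $A$, and hence for every nest by rotation. For the
second, apply Proposition~\ref{prop:tao} with $\beta=\varnothing$, and
transpose.
\end{proof}

\section{Operations on mosaics}
\label{sec:operations}

\subsection{Migration}

We first describe how a nonempty set $S$ of corners of $\beta$ migrates from
nest $B$ to nest $C$. A box of $S$ on diagonal $m$ gives a {\bf seed}
$(m,m)$. The {\bf successors} of a vertex $(m,l)$ are:
\begin{enumerate}
\item[(a)] the vertex $(m+1,l)$, if it is the tail of a drop;
\item[(b)] the vertex $(m-1,l-1)$, if it is the tail of a drop;
\item[(c)] the vertex $(m,l-1)$, if neither (a) nor (b) applies and $l>0$.
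\end{enumerate}
The {\bf wake} $W$ is the smallest set of vertices that contains the seeds
and is closed under taking successors.

A vertex $z=(m,l)\in W$ has {\bf type} $C$ in two cases: if the $A$-edge
with tail $z$ is labelled $1$; or if that edge is a drop, the $C$-edge from
$(m-1,l)$ to $z$ is labelled $1$, and $(m-1,l)\notin W$. Every other vertex
of $W$ has type $B$.

Now subtract $(1,1)$ from the heights $(j,s)$ at each vertex of type $B$,
and $(1,0)$ at each vertex of type $C$. In the mosaic, this moves a vertex
of the wake by $x-y$ or by $x'-y'$, which is the short diagonal of a rhombus
in nest $B$ or $C$. We shall show that the result is a $K$-mosaic, in which
$S$ has left nest $B$ and some rhombi have arrived in nest $C$. The wake can
branch and merge, so the number of rhombi may change.

To {\bf migrate} an accessible increasing tableau $T$ from $B$ to $C$, take
its distinct entries $p$ in decreasing order. Migrate the set of rhombi
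holding $p$, and write $-p$ on the rhombi that arrive. Migration from $C$ to
$B$ is defined by reflection, and the other four migrations by rotation.

\begin{theorem}\label{thm:class}
Let $T$ be an accessible increasing tableau in a nest of a $K$-mosaic $M$.
Migrating $T$ to another nest produces a $K$-mosaic $M'$, with the third
nest unchanged, and an accessible increasing tableau $T'$ such that
$$T'\equiv T^\dagger.$$
In particular, if $T$ is a $K$-flock, then $T'$ is a $K$-flock with the same
content and the opposite handedness.
\end{theorem}

\begin{theorem}\label{thm:inverse}
In this situation, migrating $T'$ back to the original nest recovers both
$M$ and $T$.
\end{theorem}

\begin{proposition}\label{prop:agree}
If $M$ is ordinary and the entries of $T$ are distinct, then $M'$ is
ordinary, and each rhombus makes the journey defined in \cite{Pu}.
\end{proposition}

A flock in the sense of \cite{Pu}, numbered in the order of migration, is a
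standard tableau whose jeu de taquin class is prescribed by its content and
orientation. Passing to $T^\dagger$ corresponds to reversing the
orientation. So these theorems contain those of \cite{Pu} for mosaics.

They also apply to bimosaics. A {\bf $K$-bimosaic} is a pair $(M,N)$ of
$K$-mosaics whose partitions in nest $C$ are complementary; we think of them
as glued along that side. Suppose $T$ migrates to nest $C$ of $M$ and
becomes $T'$. Then $(T')^\dagger$ is accessible in nest $C$ of $N$, and can
migrate on to nest $A$ or $B$ of $N$. The outcome is again a $K$-bimosaic.
Applying the theorems twice shows that this operation is invertible, and
that the final tableau is equivalent to $T^\dagger$.

\subsection{Bijections between mosaics and tableaux}

\begin{corollary}
Fix $\beta$ and $\gamma$. Consider the pairs $(M,T)$ in which $M$ is a
$K$-mosaic with $\beta,\gamma$ in nests $B,C$, and $T$ is an increasing
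tableau filling nest $A$. Migration gives a bijection from these pairs to
all increasing tableaux $U$ of shape $\gamma^\vee/\beta$, with $U\equiv T$.

Hence, if $T$ has shape $\alpha$ and is the only straight tableau in its
class, migration is a bijection from $K$-mosaics with boundary data
$(\alpha,\beta,\gamma)$ to the tableaux of shape $\gamma^\vee/\beta$ in that
class.
\end{corollary}

\begin{proof}
Migrate $T$ to $C$ and put $U=(T')^\dagger$. Nest $A$ is now empty, so the
new mosaic is the unique one with boundary data
$(\varnothing,\beta,\beta^\vee)$. To invert, write $U^\dagger$ in nest $C$
of that mosaic and migrate it to $A$.
\end{proof}

Thus a single operation matches the puzzle rule with the rules of
\cite{TY,BS} for every unique rectification target.

\subsection{Commutativity}

\begin{corollary}
Migration gives a bijection between $K$-mosaics with boundary data
$(\alpha,\beta,\gamma)$ and those with boundary data
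$(\beta,\alpha,\gamma)$.
\end{corollary}

\begin{proof}
Fill nests $A$ and $B$ with right-handed $K$-flocks. Send the first to $C$,
the second to $A$, and then the first to $B$. Each step is a bijection
between $K$-mosaics carrying $K$-flocks of prescribed contents and
handedness. At the beginning and at the end both flocks are straight, so by
Corollary~\ref{cor:unique} they are determined by their contents and
handedness.
\end{proof}

\subsection{Associativity}

Up to sign, the coefficient of $[\cO_{\delta^\vee}]$ in
$([\cO_\alpha][\cO_\beta])[\cO_\gamma]$ is
$\sum_\kappa k_{\alpha\beta\kappa}\,k_{\gamma\delta\kappa^\vee}$. This sum
counts the $K$-bimosaics with $\alpha,\beta,\gamma,\delta$ in their four
outer nests.

\begin{corollary}
For every permutation of $\alpha,\beta,\gamma,\delta$, migration gives a
bijection between the corresponding sets of $K$-bimosaics.
\end{corollary}

\begin{proof}
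Fill the outer nests with $K$-flocks. The top flock of any outer nest can
migrate to any other. So any two flocks can be interchanged, using a third
nest as in the previous proof.
\end{proof}

\subsection{Monodromy}

In this subsection, a {\bf flock} is a flock of \cite{Pu} with its
orientation forgotten. By (D2), this is a dual equivalence class of standard
tableaux, and its content is its rectification shape. We shall see that
migration in an ordinary mosaic is a form of switching, so by (D3) it is
defined on these classes.

A {\bf colony} is an ordinary mosaic in which each nest is filled by a stack
of flocks. There are $k$ flocks in all, labelled and with fixed contents. A
move migrates the top flock of one nest to another nest. The {\bf monodromy
group} consists of the permutations of colonies induced by sequences of
moves that return every flock to its original nest and its original place in
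the stack.

A {\bf chain} is a colony with all flocks in nest $B$; equivalently, it is a
sequence of flocks that fills the rectangle. Every colony can be moved to a
chain, so it is enough to describe the groupoid on chains. Let $\sigma_i$ be
the operation that switches the flocks in places $i$ and $i+1$ of a chain.

\begin{theorem}\label{thm:groupoid}
The maps between sets of chains that are induced by sequences of migrations
are exactly the composites of $\sigma_1,\dots,\sigma_{k-1}$. The monodromy
group consists of the composites whose underlying permutation of the $k$
flocks is trivial. Each of them is induced by a sequence in which every
flock migrates an even number of times.
\end{theorem}

Each migration reverses the orientation of a flock relative to its nest. So
the last assertion shows that the group is the same if, as in \cite{Pu}, the
flocks must also regain their orientations.

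\begin{theorem}\label{thm:monodromy}
\begin{enumerate}
\item[(a)] For $k\le3$ the monodromy group is trivial.
\item[(b)] Whenever $d,e\ge2$, there are four flocks with nontrivial
monodromy.
\item[(c)] If every flock is a single rhombus, the monodromy group is the
group generated by the Bender-Knuth involutions on the $N$ standard tableaux
of the rectangle. If $d,e\ge2$ and $d\ne e$, it is $A_N$ or $S_N$.
\item[(d)] Part (a) fails for three $K$-flocks in a $K$-mosaic, already for
$d=3$ and $n=6$.
\end{enumerate}
\end{theorem}

By (a), all the commutativity bijections for ordinary mosaics that can be
built by moving three flocks coincide, whatever orientations and routes are
chosen.

\section{Proof of main theorems}
\label{sec:proofs}

\subsection{Heights and words}

\begin{proof}[Proof of Proposition~\ref{prop:tao}]
Put $\nu=\gamma^\vee$. The boundary data on $B$ and $C$ say that
$$j(m,m)=\tau_\beta(m-e)\,,\qquad j(m,0)=\tau_\nu(m-e)\,,$$
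that $t=0$ on $B$, and that $t=c$ on $C$.

{\em The function $j$.} On line $m$ there is one drop for each box of
$\nu/\beta$ on diagonal $m$. So $V=V(M)$ has shape $\nu/\beta$. Set
$V=-\infty$ on $\beta$ and $V=+\infty$ outside $\nu$. For a box $X=(a,b)$ on
diagonal $m$ we then have
\begin{equation}\label{eq:level}
j(m,l)\ge a\iff l\le a-1-V(X)\,.
\end{equation}
The increments of $j$ allowed by the table are characterised by
$$j(m,l+1)\le j(m,l)\,,\quad j(m,l)\le j(m+1,l+1)\,,\quad
j(m+1,l)\le j(m,l)+1\,.$$
By \eqref{eq:level}, the second inequality says that rows of $V$ increase
strictly, and the third says that columns do. A drop on line $m$ has its
tail at some $l$ with $0\le l\le m-1$, which translates to
\begin{equation}\label{eq:bounds}
b-e\le V(a,b)\le a-1\,.
\end{equation}
Thus \eqref{eq:level} is a bijection between functions $j$ with the allowed
increments and boundary values, and increasing tableaux on $\nu/\beta$ that
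satisfy \eqref{eq:bounds}. (This is the correspondence between plane
partitions and increasing tableaux used in \cite{DPS}.)

{\em The function $t$.} Given $j$, the table amounts to the following
condition on $t$.
\begin{enumerate}
\item[($*$)] Along a drop, $c$ changes by $-2$ and $t$ by $-1$. Along any
other edge, $c$ changes by some $\epsilon\in\{-1,0,1\}$, and $t$ changes by
$0$ or $\epsilon$.
\end{enumerate}
On line $m$ the function $c$ decreases strictly with $l$, and the values it
skips are the entries on diagonal $m$. Define $\tau_m$ by
$\tau_m(c(z))=t(z)$ for $z$ on this line, and by $\tau_m(c)=\tau_m(c+1)$ at
a skipped value. Extend it by $0$ below this range and by the identity above
it. Then $\tau_m=\tau_{\kappa_m}$ for a partition $\kappa_m$, with
$\kappa_0=\varnothing$ and $\kappa_n=\alpha$.

Let $z=(m,l)$ with $0<l<m$. It forms an inverted triangle with the $A$-edge
from $(m-1,l-1)$ to $(m-1,l)$. If that edge is not a drop, one of its ends
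has the same value of $c$ as $z$, and so the same value of $t$. If it is a
drop, then $c(z)$ is the value it skips, and condition (iii) for $K$-puzzles
says precisely that $t(z)=t(m-1,l-1)$. In both cases
\begin{equation}\label{eq:t}
t(z)=\tau_{m-1}(c(z))\,.
\end{equation}
This also holds for $l=0$ and $l=m$. Hence $\tau_m$ and $\tau_{m-1}$ agree
except at the entries on diagonal $m$. By ($*$) and \eqref{eq:act}, those
entries act on $\kappa_{m-1}$ to give $\kappa_m$. So $V$ is a right-handed
$K$-flock of content $\alpha$, and it determines $M$. An entry $c$ adds no
box exactly when $\tau_{m-1}(c)=\tau_m(c+1)$, that is, when the upright
triangle on its drop is labelled $(2,2,2)$.

{\em The converse.} Let $V$ be a right-handed $K$-flock. A letter $c>0$ can
act only after a letter $c-1$, and a smaller entry that is read earlier lies
in a higher row. By induction, $V(a,b)\le a-1$. Similarly, a letter $c<0$
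comes after a letter $c+1$, which lies further right. So
$V(a,b)\ge b-e$. Thus \eqref{eq:bounds} holds, and \eqref{eq:level} defines
$j$.

Let $\kappa_m$ be the partition built by the first $m$ diagonals, and define
$t(z)=\tau_{\kappa_m}(c(z))$ on line $m$. Then \eqref{eq:t} holds, and
($*$) and (iii) follow from \eqref{eq:act}. By \eqref{eq:bounds},
$\kappa_m$ has at most $j(m,0)$ rows and at most $m-j(m,m)$ columns. This
gives $t=c$ on $C$ and $t=0$ on $B$, so we have a $K$-puzzle with the
required boundary data.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:slide}]
By transposition and the map $V\mapsto V^*$, it suffices to treat a slide of
a right-handed $K$-flock. We show by induction that two properties hold at
every stage: entries on a common diagonal differ by at least $2$, and the
word, read without the bullets, builds $\alpha$. Let $\tau_m$ encode the
partition built by the first $m$ diagonals.

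Consider a ribbon exchanged at step $c$. It has one box on each of the
diagonals $m_1,\dots,m_2$, where $m_1<m_2$. These diagonals contain no other
bullet or $c$. We claim that they contain no $c-1$ or $c+1$.

For a diagonal containing $c$, this is the inductive hypothesis. Suppose
diagonal $m$ contains a bullet. It cannot contain $c-1$, since some box
would then hold a value strictly between $c-1$ and the bullet. If it
contains $c+1$, then the boxes to the right of and below the bullet both
hold $c$. After diagonal $m-1$ we have $\tau(c)=\tau(c-1)+1$. After diagonal
$m$ we also have $\tau(c+1)=\tau(c)+1$. By \eqref{eq:act}, the $c$ on
diagonal $m+1$ cannot act. This contradiction proves the claim.

It follows that the first property persists. Moreover, on these diagonals
$c$ commutes with every other letter, and acting twice by $c$ is the same as
acting once. The ribbon contains a $c$ on diagonal $m_1$ or $m_1+1$, both
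before and after the exchange. So the second property persists too.
\end{proof}

The proof gives the refinement that we need.
\begin{enumerate}
\item[($**$)] Step $c$ changes $\tau_m(c')$ only if $c'=c$ and $m$ is the
first diagonal of an exchanged ribbon. If the ribbon begins with an entry
$c$, then $\tau_m(c)$ decreases by $1$ when that entry adds a box, and is
otherwise unchanged.
\end{enumerate}

\subsection{The wake}

\begin{wakelemma}
Migrating a set $S$ from $B$ to $C$ produces the $K$-mosaic $M'$ for which
$V(M')$ is the slide of $V(M)$ into $S$.
\end{wakelemma}

\begin{proof}
Let $V=V(M)$ and let $V'$ be its slide into $S$. By Lemma~\ref{lem:slide}
and Proposition~\ref{prop:tao}, we have $V'=V(M')$ for a $K$-mosaic $M'$.
We use primes for its data, and must show that its heights are given by the
migration rule.

Call $(X,c)$ {\em active} if the box $X=(a,b)$ holds a bullet just before
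step $c$, and $b-e\le c\le a$. If $X$ lies on diagonal $m$, attach to this
pair the vertex $z(X,c)=(m,a-c)$.

The box $X$ holds a bullet just before step $c$ exactly when
$V(X)<c\le V'(X)$. By \eqref{eq:level}, the vertices attached to $X$ are
therefore those of line $m$ where $j\ge a>j'$. The next box on the diagonal
lies outside $\nu$ or has an entry of $V$ greater than $V'(X)$, so $j=a$ at
these vertices. In particular no vertex is attached to two boxes. It follows
that $j'=j-1$ at attached vertices and $j'=j$ elsewhere, and that the
function $c$ takes the value $c$ at $z(X,c)$.

Next we show that the attached vertices form the wake. By
\eqref{eq:bounds}, a bullet that starts in $X\in S$ does not move before
step $b-e$, and $z(X,b-e)$ is the seed of $X$. Let $z(X,c)=(m,l)$. The box
below $X$ holds $c$ exactly when $(m+1,l)$ is the tail of a drop. The box to
its right holds $c$ exactly when $(m-1,l-1)$ is the tail of a drop. At step
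$c$ the bullet passes to each such box $Y$, and $z(Y,c+1)$ is the tail in
question. If there is no such box, the bullet stays, and
$z(X,c+1)=(m,l-1)$ provided $l>0$. These are rules (a), (b) and (c). Every
bullet that moves at step $c$ is active then, again by \eqref{eq:bounds}. So
all active pairs arise from seeds in this way.

It remains to compare $t$ with $t'$. Let $z=(m,l)$ and $c=c(z)$. If
$z\notin W$, diagonal $m$ contains neither an entry $c$ nor a bullet that
moves at step $c$. By ($**$),
$$t'(z)=\tau'_m(c)=\tau_m(c)=t(z)\,.$$
If $z=z(X,c)\in W$, then $t(z)=\tau_m(c)$ and $t'(z)=\tau'_m(c-1)$. There
are three cases.
\begin{itemize}
\item If $z$ is a seed, both values are $0$.
\item Suppose the $A$-edge with tail $z$ is labelled $0$ or $1$. Then the
bullet stayed in $X$ during step $c-1$, so $\tau'_m(c-1)=\tau_m(c-1)$. Hence
$t(z)-t'(z)$ equals the label.
\item Suppose that edge is a drop. Then $V(X)=c-1$ and
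$\tau_m(c-1)=\tau_m(c)$. By ($**$), $t(z)-t'(z)$ is $1$ if $X$ begins its
ribbon and its entry adds a box, and is $0$ otherwise. The first condition
says that $(m-1,l)\notin W$. The second says that the $C$-edge from
$(m-1,l)$ to $z$ is labelled $1$.
\end{itemize}
So $t-t'$ is $1$ at vertices of type $C$, and $0$ at vertices of type $B$.
Since $s=j-t$, this is the migration rule.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:class} and~\ref{thm:inverse}]
By the Wake Lemma, migrating $T$ from $B$ to $C$ performs the infusion of
$T$ with $V(M)$. It preserves $\alpha$, and $T'=(T^\circ)^\dagger$. Since
$T^\circ\equiv T$, we get $T'\equiv T^\dagger$. The statement about
$K$-flocks follows from Lemma~\ref{lem:slide}. The other five migrations
follow by symmetry.

Reflection replaces $j(m,l)$ by $m-j(m,m-l)$, and hence replaces $V(M)$ by
$V(M)^*$. So migration from $C$ to $B$ acts on $V(M)$ by reverse slides.
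Migrating $T'$ back undoes the slides above one at a time, starting with the
last.
\end{proof}

\subsection{Ordinary mosaics}

In an ordinary mosaic, each entry of $V(M)$ adds a box $(t,r)$ to $\alpha$.
Borrowing a term from \cite{PY1}, we call that box the {\bf gene} of the
entry. The functions $(t,r)$ take the values $(t,r-1)$ and $(t-1,r)$ at the
two ends of the corresponding drop.

\begin{proof}[Proof of Proposition~\ref{prop:agree}]
It suffices to consider one rhombus going from $B$ to $C$. In the journey of
\cite{Pu}, it always has edges $x,y$ or $x',y'$. Each step retiles a hexagon
made of the rhombus, a square and two triangles. There are six such
hexagons, which we list by their two boundary paths:
$$\begin{array}{lll}
xyy'\mid y'yx\,,& uxy\mid yxu\,,& xy\mid y'x'vu\,,\\[2pt]
xx'y'\mid y'x'x\,,& vx'y'\mid y'x'v\,,& uvx'y'\mid yx\,.
\end{array}$$
Project the tiling to the rectangle by sending $x$ and $x'$ to a step left,
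$y$ and $y'$ to a step down, and $u$ and $v$ to zero. The rhombus covers one
box. The drops are the diagonals of the squares with edges $x,y'$, and each
of these squares covers its box of $V(M)$.

Such squares occur only in the two hexagons of the first column. There the
square is translated by $-y$ or by $x'$, and it trades boxes with the
rhombus. Both translations preserve $t$ and $r$, so they preserve the entry
and its gene. In the other four hexagons, the rhombus stays in the same box.

The journey therefore moves entries of $V(M)$ back along a path that ends at
an outer corner. The result is the tableau of an ordinary mosaic, so it is
increasing. Thus each entry that moved was strictly smaller than the other
candidate. The path is therefore that of a slide in which the bullet never
splits, and the Wake Lemma finishes the proof.
\end{proof}

The proof shows that migration of a standard tableau in an ordinary mosaic
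is ordinary switching, and that slides carry genes with them.

Order the boxes of $\alpha$ by taking the columns from right to left, each
from top to bottom. Let $U(M)$ be the filling of $\gamma^\vee/\beta$ that
numbers the boxes in the order of their genes. From now on we renumber
distinct entries as $1,2,\dots$ when convenient.

\begin{lemma}\label{lem:columns}
Let $M$ be ordinary, and let $K$ be the standard tableau that fills $\alpha$
column by column. Migrating $K$ from $A$ to $B$ produces $U(M)$.
\end{lemma}

\begin{proof}
Rotate the rule for successors. In a migration from $A$ to $B$, a successor
of $(m,l)$ is $(m-1,l)$, $(m,l+1)$ or $(m-1,l-1)$. The last occurs only when
the $C$-edge with tail $(m-1,l-1)$ is labelled $2$. By the table of
increments, $r$ does not decrease in any of the three cases. The seed of a
box in column $\rho$ has $r=\rho$.

Hence migrating all the columns beyond column $\rho$ moves no vertex with
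$r\le\rho$. Every box of $V(M)$ whose gene lies in the first $\rho$ columns
is then still a box of the new tableau. By counting, the new tableau has no
other boxes. Since this holds for each $\rho$, every column of $K$ lands on
the boxes whose genes lie in that column.

The result is equivalent to $K^\dagger$, and ordinary slides preserve
descents. So the rhombi of one column land in distinct rows, from top to
bottom. That is the order in which these boxes are read, and hence the order
of their genes.
\end{proof}

\begin{exlemma}
Let $F$ and $G$ be accessible standard tableaux in two different nests of an
ordinary mosaic $M$. Migrate both to the third nest. The resulting mosaic
does not depend on which goes first, and the two resulting pairs of tableaux
are related by switching.
\end{exlemma}

\begin{proof}
By symmetry, assume that $F$ is in $A$ and $G$ is in $C$. By iteration, we
may assume that $G$ is a single rhombus. Let $M'$ be the mosaic obtained by
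migrating $G$ to $B$. For a standard tableau $T$ filling $\alpha$, let
$U_T(M)$ be the result of migrating $T$ to $B$.

We claim that $U_T(M')$ is the reverse slide of $U_T(M)$ into the box of
$G^\dagger$. The reverse slide from $V(M)$ to $V(M')$ carries genes along a
path, so it carries the entries of $U(M)$ to those of $U(M')$. Both fillings
are standard by Lemma~\ref{lem:columns}, so this is also a reverse slide of
$U(M)$. That proves the claim for $T=K$.

For general $T$, migration from $A$ to $B$ is switching with a tableau that
depends only on the mosaic. By (D1) and (D3), $U_T(M)$ is dual equivalent to
$U(M)$, and $U_T(M')$ to $U(M')$. So $U_T(M')$ and the reverse slide of
$U_T(M)$ are dual equivalent. Both are jeu de taquin equivalent to
$T^\dagger$, so they are equal by (D2).

When $A$ is empty, $G$ migrates straight to the box of $G^\dagger$. So the
claim is the lemma in the case where $F$ fills $A$.

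In general, extend $F$ to a tableau $T_1\cup F$ that fills $A$. Let $Z$ be
the sequence of tableaux in $B$ obtained by migrating in the order
$F,T_1,G$. By the case just proved, the order $F,G,T_1$ gives $Z$ with $G$
switched past $T_1$. Likewise the order $G,F,T_1$ gives $Z$ with $G$
switched past $T_1$ and then past $F$. These two outcomes differ by
switching $F$ and $G$. They have the same final mosaic and the same image of
$T_1$. Migrating $T_1$ back shows that the two mosaics already agreed before
$T_1$ moved.
\end{proof}

\subsection{The groupoid}

\begin{proof}[Proof of Theorem~\ref{thm:groupoid}]
We first realise $\sigma_i$. Given a chain, migrate the flocks in places
$k,\dots,i+1$ to $A$, and the flock in place $i$ to $C$. Bring back the last
two flocks, starting with the one in $A$. By the Exchange Lemma they have
been switched, and the mosaic is the same as if they had returned in the
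other order. So the remaining flocks return from $A$ unchanged. Each flock
has migrated twice or not at all.

For the converse, let $\Psi(X)$ be the chain obtained from a colony $X$ by
migrating all of $A$ to $B$, and then all of $C$ to $B$. The second stage
merely applies $\dagger$ to the flocks in $C$, because $A$ is empty by then.
It suffices to show that a move changes $\Psi(X)$ by a composite of switches
that depends only on the move and on the arrangement of the stacks.

A move between $A$ and $B$ does not change $\Psi(X)$, by
Theorem~\ref{thm:inverse}. By the Exchange Lemma, a move between $B$ and $C$
switches the moving flock past the flocks that come from $A$.

Now let a flock $F$ move from $A$ to $C$. We may empty $B$ into $C$ either
before or after this move. By the Exchange Lemma, the two results differ by
switches inside $C$. These change $\Psi$ by switches, since $\dagger$ takes
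a switch to a switch. Together with the previous case, this reduces us to a
colony in which $B$ is empty.

Represent the stack in $A$ by a standard tableau $T\cup F$. When a straight
tableau migrates to an empty nest, it becomes its evacuation, by
Theorem~\ref{thm:class}. Also, $F$ becomes $F^\dagger$ on moving to $C$,
because $B$ is empty. So $\Psi$ begins with $\mathrm{ev}(T\cup F)$ before
the move, and with $(\mathrm{ev}(T),F)$ after it. The rest of the chain is
the same.

Put $a=|T|$ and $a'=|T\cup F|$. Let $\lambda(p,q)$ be the rectification
shape of the entries $p+1,\dots,q$ of $T\cup F$. These shapes form Fomin's
growth diagram for evacuation \cite[Section A1.2]{St}. The shapes
$\lambda(p,a)$ describe $\mathrm{ev}(T)$, and the shapes $\lambda(p,a')$
describe $\mathrm{ev}(T\cup F)$. The rectangle $0\le p\le a\le q\le a'$ is
the growth diagram for switching $\mathrm{ev}(T)$ with $F$. So this switch
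yields a straight tableau followed by the last $a$ entries of
$\mathrm{ev}(T\cup F)$. By (D1), the two chains differ by switching $F$ past
the flocks of $T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:monodromy}]
(a) The $\sigma_i$ are involutions, so it is enough to show that
$(\sigma_1\sigma_2)^3=1$ when $k=3$. Every chain of three flocks is
$\Psi(M)$ for a mosaic $M$ with one flock in each nest. Let $R$ be the
rotation that turns nest $C$ into $B$, and $B$ into $A$. To compute
$\Psi(RM)$, we migrate the flock in $B$ to $C$, and then the flock in $A$ to
$C$. The first of these moves changes $\Psi(M)$ by $\sigma_1$. The resulting
chain is read from $C$, so
$$\Psi(RM)=(\sigma_1\Psi(M))^\dagger\,.$$
Since $R^3=1$, we get $(\dagger\,\sigma_1)^3=1$. Finally
$\sigma_2=\dagger\,\sigma_1\,\dagger$, so
$(\sigma_1\sigma_2)^3=(\sigma_1\,\dagger)^6=1$.

(b) Take three single rhombi followed by a flock of content $(2,1)^\vee$.
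The chains correspond to the two standard tableaux of shape $(2,1)$. The
switch $\sigma_1$ fixes both tableaux, and $\sigma_2$ interchanges them. So
$(\sigma_1\sigma_2)^3$ restores the order of the flocks and acts
nontrivially.

(c) Chains are now standard tableaux of the rectangle, and the $\sigma_i$
are the Bender-Knuth involutions. Let $G$ be the group they generate. By
Theorem~\ref{thm:groupoid}, the monodromy group is normal in $G$, and the
quotient is a quotient of $S_k$. As $\sigma_1$ acts trivially, a
transposition is trivial in this quotient. So the monodromy group is $G$.
Liao and Rybnikov \cite[Theorem B]{LR} show that $G$ is $A_N$ or $S_N$ for
every shape that is neither a hook nor self-conjugate.

(d) Let $M$ be the $K$-mosaic whose heights, listed on lines $0,\dots,6$ in
order of increasing $l$, are
$$\begin{array}{llllllll}
j:&0&10&211&2221&22222&332222&3333333\\
s:&0&00&001&0011&00112&011122&0112233
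\end{array}$$
It has one shield, and its boundary data are $((2,1),(2,1),(2))$. Migrations
between $A$ and $B$ are governed by the tableau $V_C$ of the height $d-s$ in
the coordinates $(n-l,m-l)$. Migrations between $C$ and $A$ are governed by
the tableau $V_B$ of the height $d-t$ in the coordinates $(n-m+l,n-m)$.
These are
$$V_C=\begin{matrix}\cdot&\cdot&0\\ \cdot&-1&\\-1&&\end{matrix}\ ,\qquad
V_B=\begin{matrix}\cdot&\cdot&0\\-1&0&\\1&&\end{matrix}\ .$$
After renumbering, the two $K$-flocks that fill $A$ are
$$F_L=\begin{matrix}1&3\\2&\end{matrix}\ ,\qquad
F_R=\begin{matrix}1&2\\3&\end{matrix}\ .$$
Migrate each of them to $B$ and to $C$, applying $\dagger$ in the latter
case. By the Wake Lemma, each migration is three slides of $V_C$ or three
reverse slides of $V_B$. The results have shape $(3,3,1)/(2,1)$, and their
words are:
$$\begin{array}{c|cc}
&A\to B&A\to C\\ \hline
F_L&2313&1322\\
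F_R&1312&2313
\end{array}$$
When $A$ is empty, migration from $B$ to $C$ just applies $\dagger$. So the
circuit $A\to B\to C\to A$ takes $(M,F_L)$ to $(M,F_R)$. A second circuit
takes $(M,F_R)$ to some $(M'',F_L)$, and $M''\ne M$ because $1312\ne1322$.
The flocks filling $B$ and $C$ never move.
\end{proof}

\section{Further connections}
\label{sec:further}

\subsection{Migration and real Schubert calculus}

Speyer \cite{Sp} showed that the solutions of a Schubert problem with $k$
osculating flags form a covering space of $\overline{M}_{0,k}(\RR)$. Over
suitable boundary points, its fibres are indexed by chains of dual
equivalence classes, and switches arise by lifting arcs; see also \cite{Le}.
Through Theorem~\ref{thm:groupoid}, a sequence of migrations in an ordinary
mosaic can therefore be viewed as the lift of a path in
$\overline{M}_{0,k}(\RR)$. Theorem~\ref{thm:monodromy}(a) matches the fact
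that $\overline{M}_{0,3}$ is a point. This gives a geometric meaning to
migration, although not one in terms of the degenerations of \cite{Va},
which \cite{Pu} asked about first.

\subsection{Open questions}

The natural $K$-theoretic strengthening of Theorem~\ref{thm:monodromy}(a) is
false, by part (d), and we have not determined the groupoid for $K$-mosaics.
Gillespie and Levinson \cite{GL} relate the monodromy of a single box to the
numbers $k_{\alpha\beta\gamma}$ that count mosaics with one shield. Do the
numbers with more shields control monodromy in a similar way?

When $d=e$, the group in Theorem~\ref{thm:monodromy}(c) commutes with
transposition of tableaux. Its orbits on pairs are known \cite{LR}, but we
have not identified the group.

Finally, our theorems do not cover the equivariant puzzles of \cite{PY2}, or
the two-step puzzles of \cite{BKPT}. The Pieri rule for the latter is proved
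by a local propagation algorithm. Is there a notion of flock that this
algorithm preserves?

\end{document}
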